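\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\MM}{\mathcal{M}^{\rm c}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OHL}{\Omega^p_{\rm HL}(\XX)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Maximal operators on Lorentz spaces]{A short proof of Kosz's theorem\\ on maximal operators on Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $p\in(1,\infty)$, Kosz described the boundary of the set of points $(\frac1q,\frac1r)$ for which the centered maximal operator of a metric measure space maps $L^{p,q}$ to $L^{p,r}$, and he showed that every admissible shape occurs. We give a short, self-contained proof. Convexity of the set comes from H\"older's inequality, and all the examples come from one graph construction and one separation argument in $\RR^3$. The proof also determines which boundary points can belong to the set.
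\end{abstract}

\maketitle

\section{Introduction}

On a doubling metric measure space the Hardy--Littlewood maximal operators behave much as they do on $\RR^d$. Without doubling, even the basic estimates may be lost, as the examples of Sj\"ogren \cite{Sj} and Aldaz \cite{Al} show. One is then led to ask which patterns of boundedness can occur. H.-Q.~Li \cite{Li} found spaces with a prescribed range of strong type inequalities, and Stempak \cite{St} used simple discrete spaces to obtain counterexamples for modified maximal operators. Kosz developed the discrete approach systematically and carried it over to Lorentz spaces \cite{Ko2}. Our aim is to simplify the proof of the theorem in which his dissertation culminates, \cite[Theorem~4.4.1]{Ko1}, published also in \cite{Ko3}.

Let $\XX=(X,\rho,\mu)$ be a metric space with a nonnegative Borel measure. We write $|E|=\mu(E)$, denote open balls by $B(x,s)$, and let $\supp\mu$ be the set of those $x$ for which all balls $B(x,s)$ have positive measure. The centered maximal operator is
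\[
\MM f(x):=\sup_{s>0}\frac1{|B(x,s)|}\int_{B(x,s)}|f|\,{\rm d}\mu ,
\]
where balls of measure $0$ or $\infty$ are disregarded and $\sup\emptyset=0$. Put
\[
\OHL:=\big\{\big(\tfrac1q,\tfrac1r\big)\in[0,1]^2:\ \MM\colon L^{p,q}(\XX)\to L^{p,r}(\XX)\text{ is bounded}\big\}.
\]
Boundaries are taken relative to $[0,1]^2$, and for $\delta=1$ the limit below means $F(1)$.

\begin{theorem}[Kosz]\label{T1}
Let $p\in(1,\infty)$ and $|X\setminus\supp\mu|=0$. Then $\OHL$ is empty, or equals $[0,1]^2$, or has boundary
\[
\{\delta\}\times\big[0,\lim_{u\to\delta}F(u)\big]\ \cup\ \{(u,F(u)):u\in(\delta,1]\}
\]
for some $\delta\in[0,1]$ and some concave nondecreasing $F\colon[\delta,1]\to[0,1]$ with $F(u)\le u$. Conversely, every such $F$ admits a space $\XX$ with $\OHL=\{(u,w)\in[\delta,1]\times[0,1]:w\le F(u)\}$.
\end{theorem}

The converse becomes easier when it is stated without reference to $F$. Let
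\[
\Delta:=\{(u,w)\in[0,1]^2:w\le u\},
\]
and call $\Omega\subset[0,1]^2$ \emph{monotone} if $(u,w)\in\Omega$ implies $[u,1]\times[0,w]\subset\Omega$. Recall that an $F_\sigma$ set is a countable union of closed sets.

\begin{theorem}\label{T2}
Let $p\in(1,\infty)$ and let $\Omega\subset\Delta$ be a convex monotone $F_\sigma$ set. Then $\Omega=\OHL$ for some countable, bounded, nondoubling space $\XX$ of finite measure in which every point has positive mass.
\end{theorem}

This includes all four variants in \cite[Theorem~4.4.2]{Ko1}. Together with Proposition~\ref{P2} below, it also solves the boundary problem raised at the end of \cite[Chapter~4]{Ko1}.

Let us compare the two proofs. Kosz builds finite test spaces from four sequences subject to six conditions. He combines them into composite spaces, each responsible for a half-plane, and then combines those, distinguishing cases according to the behavior of $F$ at $\delta$. He obtains convexity from real interpolation or, in an appendix, by reworking the proof of the Marcinkiewicz theorem.

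We keep his idea of a graph with $N$ light and $M$ heavy layers, for which the operator norm scales like $M^{1/r}N^{1-1/q}$ \cite[Subsection~4.4.1]{Ko1}. Lemma~\ref{L1} and Observation~\ref{O1} are also versions of his statements \cite[Section~4.1]{Ko1}, and we prove both. The simplification has three sources.
\begin{itemize}
\item The layers are cyclic groups whose orders are chosen by a single recursion, and all light points of the space are joined to one another. One pointwise inequality then reduces $\MM$ to a linear operator, so no result on combining spaces is needed.
\item We put into the space \emph{every} block compatible with $\Omega$. A separation argument shows that these blocks exclude all other points. This replaces the composite spaces and the case analysis.
\item Convexity follows from H\"older's inequality on balls and an explicit factorization. The principle behind this is Calder\'on's product construction \cite{Ca}, but no interpolation theorem is used.
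\end{itemize}
Supporting half-planes were also used by Roos and Seeger \cite{RS} to prescribe closures of type sets of spherical maximal operators. To our recollection, convex monotone $F_\sigma$ sets appear already in Riemenschneider's work \cite{Ri} on linear operators between Lebesgue spaces. We use no result from these two papers.

Section~\ref{S2} collects what we need about Lorentz spaces, and Section~\ref{S3} contains the construction. Both theorems are proved in Section~\ref{S4}. The boundary problem is discussed in Section~\ref{S5}.

\subsection*{Basic notation}
The exponent $p\in(1,\infty)$ is fixed, $q,r\in[1,\infty]$, and $[n]:=\{1,\dots,n\}$. The constants implicit in $\lesssim$ and $\simeq$ depend only on the exponents. Since $\MM f=\MM|f|$, all functions are taken to be nonnegative.

\section{Preliminaries}\label{S2}

Let $d_f(t):=|\{f>t\}|$ and $f^*(t):=\inf\{s>0:d_f(s)\le t\}$, so that $d_f(f^*(t))\le t$. The Lorentz quasinorm is
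\[
\|f\|_{p,q}:=\big\|t^{1/p}f^*(t)\big\|_{L^q({\rm d}t/t)}=p^{1/q}\,\big\|t\,d_f(t)^{1/p}\big\|_{L^q({\rm d}t/t)} .
\]
In particular, $\|\one_E\|_{p,q}\simeq|E|^{1/p}$. As $f^*$ is nonincreasing, we also have
\begin{equation}\label{disc}
\|f\|_{p,q}\simeq\|\sigma f\|_{\ell^q(\ZZ)},\qquad\text{where}\quad \sigma f(k):=2^{k/p}f^*(2^k).
\end{equation}
We use two textbook facts, for which see \cite[Chapter~4, Section~4]{BS}.

\begin{fact}\label{F1}
If $q\le r$, then $\|f\|_{p,r}\lesssim\|f\|_{p,q}$. If $|X|<\infty$, then $\|f\|_1\lesssim|X|^{1-1/p}\|f\|_{p,q}$.
\end{fact}

\begin{fact}\label{F2}
We have $\|\sum_i f_i\|_{p,q}\lesssim\sum_i\|f_i\|_{p,q}$, uniformly in the number of summands.
\end{fact}

Pieces of a function that live on different scales of measure add up in $\ell^q$.

\begin{lemma}\label{L1}
Let $f=\sum_n f_n$, where the $f_n$ are supported on disjoint sets of finite measure. Suppose that, for each $t>0$, any two nonzero terms of the sequence $(d_{f_n}(t))_n$ differ by a factor of at least $2$. Then $\|f\|_{p,q}\simeq\big\|(\|f_n\|_{p,q})_n\big\|_{\ell^q}$.
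\end{lemma}

\begin{proof}
Put $D:=\sup_n d_{f_n}$. Comparison with a geometric series gives
\[
D^\alpha\le\sum_n d_{f_n}^\alpha\le(1-2^{-\alpha})^{-1}D^\alpha,\qquad \alpha>0 .
\]
With $\alpha=1$ we get $d_f\simeq D$, which settles the case $q=\infty$. For $q<\infty$ the choice $\alpha=q/p$ now yields $d_f^{q/p}\simeq\sum_n d_{f_n}^{q/p}$, and we integrate against $t^{q-1}\,{\rm d}t$.
\end{proof}

\begin{observation}\label{O1}
Assume that $|X\setminus\supp\mu|=0$, and let $G$ be the set of points of $\supp\mu$ that lie in some ball of finite measure. If $G$ is finite, then $\OHL=[0,1]^2$. Otherwise $\OHL\subset\Delta$.
\end{observation}

\begin{proof}
Each ball of finite measure is contained in $G$ up to a null set, and $\MM f=0$ on $\supp\mu\setminus G$. Thus, if $G$ is finite, its points have finite positive masses and $\MM f\le(\sup_G f)\one_G$ almost everywhere. This gives boundedness for all $q$ and $r$.

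If $G$ is infinite, then for any $n\in\NN$ there are $2^n-1$ disjoint balls, which we order so that $0<|B_1|\le|B_2|\le\dots<\infty$. The open sets $E_j:=\bigcup_{2^{j-1}\le i<2^j}B_i$, $j\in[n]$, satisfy $|E_{j+1}|\ge2|E_j|$. For $f:=\sum_j|E_j|^{-1/p}\one_{E_j}$ we have $\MM f\ge f$ on $\supp\mu$. By Lemma~\ref{L1}, $\|f\|_{p,q}\simeq n^{1/q}$ and $\|\MM f\|_{p,r}\gtrsim n^{1/r}$. Hence boundedness forces $\frac1r\le\frac1q$.
\end{proof}

\section{Test spaces}\label{S3}

All our examples are instances of the following construction.

\begin{proposition}\label{P1}
Given triples $(c_k,M_k,N_k)\in(0,\infty)\times\NN\times\NN$, $k\in\NN$, there is a countable, bounded, nondoubling space $\XX$ of finite measure, with all points of positive mass, such that
\[
\OHL=\Big\{(u,w)\in\Delta:\ \sup_k c_kM_k^{w}N_k^{1-u}<\infty\Big\}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the space.} The \emph{block} of a triple $(c,M,N)$ is a disjoint union of \emph{layers} $V_i=\ZZ/h_i\ZZ$, $i\in[N+M]$. The first $N$ layers and their points are called \emph{lower}, and the others \emph{upper}. Each point of $V_i$ has mass $m_i$, where $m_i^{p-1}=h_i$ for lower layers and $m_i^{p-1}=c^{-p}h_i$ for upper ones. We take $h_1=1$ and let $h_{i+1}$ be a multiple of $h_i$ so large that
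\begin{equation}\label{grow}
m_{i+1}\ge2|V_i|.
\end{equation}
Since $|V_i|^{1/p}$ equals $m_i$ for lower layers and $cm_i$ for upper ones,
\begin{equation}\label{bal}
\frac{m_i}{m_j}\Big(\frac{|V_j|}{|V_i|}\Big)^{1/p}=c,\qquad i\le N<j .
\end{equation}
For an upper point $y$ and $i\in[N]$, let $\pi_i(y)\in V_i$ be the residue of $y$ modulo $h_i$.

Let $X$ be the disjoint union of the blocks $X_k$ of the given triples. Multiplying all masses in a block by one constant preserves \eqref{grow} and \eqref{bal}. We do this successively, so that each point of $X_k$ has mass at least $2|X_{k+1}|$, and we keep the notation $m_i$ for the new masses. Then $|X|<\infty$. Moreover, of any two layers of $X$, one has point mass at least twice the total measure of the other. Hence Lemma~\ref{L1} gives, for every $f$ and $q$,
\begin{equation}\label{layers}
\|f\|_{p,q}\simeq\big\|(\|f\one_V\|_{p,q})_V\big\|_{\ell^q},
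\end{equation}
where $V$ runs over all layers of $X$.

Let $L$ be the set of lower points of all blocks. For $x\ne y$ put
\[
\rho(x,y):=\begin{cases}
1&\text{if }x,y\in L,\text{ or if }x=\pi_i(y)\text{ or }y=\pi_i(x)\text{ for some }i,\\
2&\text{otherwise.}
\end{cases}
\]
This is a metric, and the only balls centered at $x$ are $\{x\}$, $B(x,2)$, and $X$. The space is nondoubling, because $B(x,4)=X$ while $B(x,1)=\{x\}$ can have arbitrarily small measure. By Observation~\ref{O1} we have $\OHL\subset\Delta$, so from now on $q\le r$.

\smallskip\noindent
\textbf{Step 2: reduction to a linear operator.} Put $\AAA f:=0$ on $L$ and, in each block,
\[
\AAA f(y):=\sum_{i=1}^N\frac{m_i}{m_j}f(\pi_i(y)),\qquad y\in V_j,\ j>N .
\]
For such $y$ the ball $B(y,2)=\{y,\pi_1(y),\dots,\pi_N(y)\}$ has measure between $m_j$ and $2m_j$, by \eqref{grow}. The integral of $f$ over it equals $m_j(f(y)+\AAA f(y))$. Every other ball is a singleton or contains $L$. Therefore
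\[
\tfrac12\AAA f\le\MM f\le f+\AAA f+\|f\|_1/|L| .
\]
As $q\le r$ and $|X|<\infty$, Fact~\ref{F1} shows that $\MM$ is bounded from $L^{p,q}$ to $L^{p,r}$ if and only if $\AAA$ is. It remains to prove that the norm of $\AAA$ is comparable to
\[
S:=\sup_k c_kM_k^{1/r}N_k^{1-1/q}.
\]

\smallskip\noindent
\textbf{Step 3: the norm of $\AAA$.} Consider the block $X_k$, writing $(c,M,N)$ for its triple, and let $i\le N<j$. All fibers of $\pi_i\colon V_j\to V_i$ have the same size. So the distribution function of $f\circ\pi_i$ on $V_j$ is $|V_j|/|V_i|$ times that of $f\one_{V_i}$. By \eqref{bal}, the $i$th summand of $(\AAA f)\one_{V_j}$ thus has $L^{p,r}$ quasinorm exactly $c\|f\one_{V_i}\|_{p,r}$. Let $b_k$ be the $\ell^q$ norm of $(\|f\one_{V_i}\|_{p,q})_{i\in[N]}$. Facts~\ref{F2} and~\ref{F1} and H\"older's inequality give
\[
\|(\AAA f)\one_{V_j}\|_{p,r}\lesssim c\sum_{i=1}^N\|f\one_{V_i}\|_{p,q}\le cN^{1-1/q}\,b_k .
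\]
The block $X_k$ has $M_k$ upper layers. Using \eqref{layers} twice, and $q\le r$, we obtain
\[
\|\AAA f\|_{p,r}\lesssim\big\|(c_kM_k^{1/r}N_k^{1-1/q}\,b_k)_k\big\|_{\ell^r}\le S\,\|(b_k)_k\|_{\ell^q}\lesssim S\,\|f\|_{p,q}.
\]

For the opposite estimate take $f:=\sum_{i=1}^N|V_i|^{-1/p}\one_{V_i}$ in a single block. By \eqref{bal}, $\AAA f=cN|V_j|^{-1/p}$ on each upper layer $V_j$ of that block. So \eqref{layers} gives $\|f\|_{p,q}\simeq N^{1/q}$ and $\|\AAA f\|_{p,r}\simeq cNM^{1/r}$, as required.
\end{proof}

\section{Proof of the main result}\label{S4}

\subsection{Necessary conditions}

In addition to Observation~\ref{O1}, we need only the following.

\begin{lemma}\label{L2}
For every $\XX$ the set $\OHL$ is monotone and convex.
\end{lemma}

\begin{proof}
Monotonicity follows from Fact~\ref{F1}. Let $(\frac1{q_i},\frac1{r_i})\in\OHL$ for $i\in\{0,1\}$, let $\theta\in(0,1)$, and put $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$ and $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$. By \eqref{disc}, it suffices to bound $\|\MM f\|_{p,r}$ uniformly over all $f$ with $\|\sigma f\|_{\ell^q}=1$.

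Set $a_i:=(\sigma f)^{q/q_i}$, with the conventions $0^0=1$ and $\infty/\infty=1$. Then $\sigma f=a_0^{1-\theta}a_1^\theta$ and $\|a_i\|_{\ell^{q_i}}=1$. Define
\[
E_k:=\{f^*(2^{k+1})<f\le f^*(2^k)\},\qquad g_i:=\sum_{k\in\ZZ}2^{-k/p}a_i(k)\one_{E_k}.
\]
The sets $E_k$ are disjoint. They cover $\{f>0\}$ up to a null set, since $f^*(2^k)\to0$ as $k\to\infty$ and $|\{f>f^*(2^k)\}|\le2^k\to0$ as $k\to-\infty$. Hence $f\le g_0^{1-\theta}g_1^\theta$ almost everywhere. Moreover, $\bigcup_{k<n}E_k\subset\{f>f^*(2^n)\}$ has measure at most $2^n$, so
\[
\sigma g_i(n)\le2^{n/p}\sup_{k\ge n}2^{-k/p}a_i(k)\le\sum_{j\ge0}2^{-j/p}a_i(n+j).
\]
The triangle inequality in $\ell^{q_i}$ and \eqref{disc} give $\|g_i\|_{p,q_i}\lesssim1$.

By H\"older's inequality on each ball, $\MM f\le(\MM g_0)^{1-\theta}(\MM g_1)^\theta$. Both inequalities $\MM g_i\le(\MM g_i)^*(t)$ hold outside a set of measure at most $2t$, and thus
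\[
(\MM f)^*(2t)\le(\MM g_0)^*(t)^{1-\theta}\,(\MM g_1)^*(t)^\theta .
\]
H\"older's inequality with respect to ${\rm d}t/t$ now yields
\[
\|\MM f\|_{p,r}\le2^{1/p}\|\MM g_0\|_{p,r_0}^{1-\theta}\|\MM g_1\|_{p,r_1}^{\theta},
\]
and the right-hand side is bounded independently of $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Write $\Omega=\bigcup_{n\in\NN}K_n$ with $K_n$ compact. Replacing $K_n$ by the compact set $\bigcup_{(u,w)\in K_n}[u,1]\times[0,w]\subset\Omega$, we may assume that each $K_n$ is monotone. Apply Proposition~\ref{P1} to the countable family of all triples $(c,M,N)$ such that $c$ is rational and
\begin{equation}\label{adm}
cM^wN^{1-u}\le e^n\qquad\text{for all }n\in\NN\text{ and }(u,w)\in K_n .
\end{equation}
The resulting space satisfies $\Omega\subset\OHL$. To prove equality, we fix $z\in\Delta\setminus\Omega$ and $R>0$, and find a triple in the family for which $cM^wN^{1-u}\ge e^R/8$ at $z$.

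The set
\[
\{0\}\cup\bigcup_{n\in\NN}\tfrac1n\big(K_n\times\{1\}\big)\subset\RR^3
\]
is compact, because its pieces are compact and shrink to $0$. Hence its convex hull $C$ is compact. As $\Omega$ is convex, every nonzero point of $C$ is a positive multiple of a point of $\Omega\times\{1\}$. Thus $\frac1R(z,1)\notin C$, and a plane strictly separates this point from $C$. Since $0\in C$, we can normalize to obtain a linear functional $\Lambda$ with $\Lambda\le1$ on $C$ and $\Lambda(z,1)=R$. In other words, the affine function
\[
\phi(u,w):=\Lambda(u,w,1)=\alpha w+\beta(1-u)+\gamma
\]
satisfies
\begin{equation}\label{sep}
\phi\le n\ \text{ on }K_n\text{ for every }n,\qquad \phi(z)\ge R .
\end{equation}
If $\alpha<0$, replace $\phi(u,w)$ by $\phi(u,0)$, and if $\beta<0$, replace $\phi(u,w)$ by $\phi(1,w)$. Neither change decreases $\phi(z)$, and the $K_n$ are monotone, so \eqref{sep} persists. We may therefore assume that $\alpha,\beta\ge0$.

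Take $M:=\lfloor e^\alpha\rfloor$, $N:=\lfloor e^\beta\rfloor$, and a rational $c\in[e^\gamma/2,e^\gamma]$. Then
\[
\tfrac18e^{\phi(u,w)}\le cM^wN^{1-u}\le e^{\phi(u,w)},\qquad(u,w)\in[0,1]^2 .
\]
By \eqref{sep}, this triple satisfies \eqref{adm} and gives a value of at least $e^R/8$ at $z$. \qed

\subsection{Proof of Theorem~\ref{T1}}

It remains to translate our statements into the language of $F$. Note that a concave nondecreasing function is continuous on $(\delta,1]$.

Suppose that $\Omega:=\OHL$ is neither empty nor $[0,1]^2$. By Observation~\ref{O1} and Lemma~\ref{L2}, it is a convex monotone subset of $\Delta$, and then so is its closure. Hence
\[
\overline\Omega=\{(u,w)\in[\delta,1]\times[0,1]:w\le F(u)\}
\]
for some $\delta\in[0,1]$ and some concave nondecreasing $F$ with $0\le F(u)\le u$. As this set is closed, $F(\delta)=\lim_{u\to\delta}F(u)$. If $u>\delta$ and $w<F(u)$, then by continuity $\overline\Omega$, and hence $\Omega$, contains a point $(u',w')$ with $u'<u$ and $w'>w$. By monotonicity, $(u,w)$ is an interior point of $\Omega$. The remaining points of $\overline\Omega$ form the segment $\{\delta\}\times[0,F(\delta)]$ and the graph of $F$. Each of them leaves $\overline\Omega$ when moved arbitrarily little towards $(0,1)$, so they are exactly the boundary points.

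Conversely, for $F$ as in the theorem, the set $\{(u,w)\in[\delta,1]\times[0,1]:w\le F(u)\}$ is a convex monotone subset of $\Delta$. It is $F_\sigma$, being the union of a segment and a relatively closed subset of $(\delta,1]\times[0,1]$. So Theorem~\ref{T2} applies. \qed

\medskip
The last set remains convex, monotone, and $F_\sigma$ if we require $u>\delta$, or $w<F(u)$, or both. This gives the other variants in \cite[Theorem~4.4.2]{Ko1}.

\section{Further comments}\label{S5}

The following is not needed for Theorem~\ref{T1}. It shows that Theorem~\ref{T2} produces every nontrivial example.

\begin{proposition}\label{P2}
A set $\Omega\subsetneq[0,1]^2$ equals $\OHL$ for some $\XX$ with $|X\setminus\supp\mu|=0$ if and only if it is a convex monotone $F_\sigma$ subset of $\Delta$.
\end{proposition}

\begin{proof}
It only remains to show that $\OHL$ is always $F_\sigma$. Let $\Omega_n$ consist of those $(u,w)\in[0,1]^2$ for which
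\[
\|\sigma(\MM f)\|_{\ell^{1/w}}\le n\,\|\sigma f\|_{\ell^{1/u}}
\]
for all bounded $f$ with $|\{f>0\}|<\infty$. By \eqref{disc} and monotone convergence, $\OHL=\bigcup_n\Omega_n$. The $\ell^{1/v}$ norm of a finitely supported sequence is continuous in $v\in[0,1]$. Hence the left-hand side is lower semicontinuous in $w$, as a supremum of such norms. The right-hand side is continuous in $u$, since $\sigma f\in\ell^1$ makes it a uniform limit of such norms. So each $\Omega_n$ is closed.
\end{proof}

For example, let $F$ in Theorem~\ref{T1} be continuous and strictly concave, and let $E\subset[\delta,1]$. The region strictly below the graph of $F$, together with the points $(u,F(u))$ for $u\in E$, is convex and monotone. It is therefore of the form $\OHL$ if and only if $E$ is $F_\sigma$.

\begin{thebibliography}{99}

\bibitem{Al} J.~M.~Aldaz, \emph{An example on the maximal function associated to a nondoubling measure}, Publ. Mat. \textbf{49} (2005), 453--458.

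\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{Ca} A.~P.~Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{Ko1} D.~Kosz, \emph{Maximal operators in nondoubling metric measure spaces}, doctoral dissertation, Wroc{\l}aw University of Science and Technology, 2019; revised version, arXiv:2110.12920.

\bibitem{Ko2} D.~Kosz, \emph{Maximal operators on Lorentz spaces in non-doubling setting}, arXiv:1903.12013.

\bibitem{Ko3} D.~Kosz, \emph{Boundedness properties of maximal operators on Lorentz spaces}, Ann. Fenn. Math. \textbf{48} (2023), 515--535.

\bibitem{Li} H.-Q.~Li, \emph{La fonction maximale de Hardy--Littlewood sur une classe d'espaces m\'etriques mesurables}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 31--34.

\bibitem{Ri} S.~D.~Riemenschneider, \emph{The $L$-characteristics of linear operators on $L^{1/\alpha}([0,1])$}, J. Funct. Anal. \textbf{8} (1971).

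\bibitem{RS} J.~Roos and A.~Seeger, \emph{Spherical maximal functions and fractal dimensions of dilation sets}, arXiv:2004.00984.

\bibitem{Sj} P.~Sj\"ogren, \emph{A remark on the maximal function for measures in $\RR^n$}, Amer. J. Math. \textbf{105} (1983), 1231--1233.

\bibitem{St} K.~Stempak, \emph{Examples of metric measure spaces related to modified Hardy--Littlewood maximal operators}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 313--314.

\end{thebibliography}

\end{document}
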